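\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defin}[thm]{Definition}
\newtheorem{constr}[thm]{Construction}
\newtheorem{ex}[thm]{Example}
\newcommand{\VH}{\mathcal{VH}}

\begin{document}

\begin{center}
\large\bfseries Square complexes, systolicity and Ptolemy's inequality
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We give a short proof of the theorem of Elsner and Przytycki that a nonpositively curved $\VH$-complex is homotopy equivalent, functorially, to a locally $6$-large simplicial complex. Stretch the squares of the universal cover into $1\times\sqrt3$ rectangles, mark their corners and centres, and join the marked points that are at distance $1$. All other pairs are at distance at least $\sqrt3$, so Ptolemy's inequality forces every cycle of length $4$ or $5$ to have a diagonal. No link of the resulting complex has to be computed.
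\end{abstract}

\section{Introduction}

This note concerns the passage from nonpositively curved $\VH$-complexes (see \cite{WPhD}) to systolic complexes (see \cite{Ch,Hag,JS}), which was discovered by Elsner and Przytycki \cite{EP}. We begin with the definitions. As in \cite{EP}, the cells of a square or simplicial complex need not be embedded. Simplicial complexes in the usual sense are called \emph{simple}. The only other ones we construct are quotients of simple complexes by groups acting freely on the set of simplices.

\begin{defin}
A simple simplicial complex is \emph{flag} if every finite set of pairwise adjacent vertices spans a simplex. A \emph{diagonal} of an embedded cycle is an edge between two of its nonconsecutive vertices. A simplicial complex is \emph{locally $6$-large} if each vertex link is flag and has a diagonal for each of its embedded cycles of length $4$ or $5$. If the complex is also connected and simply connected, it is \emph{systolic}. A group is \emph{systolic} if it acts geometrically (properly and cocompactly) on such a complex.
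\end{defin}

\begin{defin}
A \emph{$\VH$-complex} is a square complex with edges labelled \emph{vertical} or \emph{horizontal}, so that the labels alternate around every square. It is \emph{nonpositively curved} if its vertex links have girth at least $4$, and \emph{CAT(0)} if in addition it is connected and simply connected. A \emph{$\VH$-map} is a combinatorial map preserving the labels. Groups act on $\VH$-complexes by $\VH$-maps.
\end{defin}

The note has two parts. Section~\ref{sec:main} contains a new proof of the main result of \cite{EP}:

\begin{thm}[see Proposition~\ref{homotopy}, Remark~\ref{functorial} and Theorem~\ref{main}]\label{intro}
To every nonpositively curved $\VH$-complex $X$ one can assign, functorially with respect to $\VH$-maps, a locally $6$-large simplicial complex $X^\triangle$ homotopy equivalent to $X$. A geometric action on $X$ induces a geometric action on $X^\triangle$.
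\end{thm}

The applications in \cite{EP} rest on the following consequence, which settled a question of Wise \cite{W} about products of free groups.

\begin{cor}[see Corollary~\ref{groups}]
Compact connected nonpositively curved $\VH$-complexes have systolic fundamental groups. In particular, $F_m\times F_n$ is systolic for all finite $m,n$.
\end{cor}

The proof in \cite{EP} triangulates $X$, attaches simplices along the vertical edges, constructs a deformation retraction, and then describes and inspects the links of three kinds of vertices. Przytycki and Schwer \cite{PS} treat buildings by a related analysis of links. Here these steps are replaced by one metric fact: in a suitable CAT(0) metric, no two of the marked points have distance strictly between $1$ and $\sqrt3$. Our complex is flag by definition, one inequality excludes all short cycles without diagonals, and the homotopy type is given by the nerve of a family of balls. Unlike \cite{EP}, we use some textbook CAT(0) geometry, recalled below.

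The pattern of corners and centres comes from \cite{EP}. Indeed, in Section~\ref{sec:comparison} we show that $X^\triangle$ is their complex $X^*$ with some triangles attached, so our argument also proves that $X^*$ is locally $6$-large. Nerves were used to produce systolic complexes by Wise \cite{W} and by Osajda and Prytu\l a \cite{OP}, in small cancellation theory. Comparing a Rips complex with a nerve of balls through a bound on the circumradius is a standard device (see \cite{dSG}), and the bound we prove is a weak form of Jung's theorem for CAT(0) spaces \cite{LS}. What appears to be new is the use of the gap in distances together with Ptolemy's inequality.

\medskip

We write $|pq|$ for the distance from $p$ to $q$, and we use the following standard facts.

\begin{enumerate}[(A)]
\item A connected, simply connected complex glued isometrically from Euclidean polygons and segments of finitely many shapes is a complete CAT(0) space, provided that the embedded cycles in its vertex links have angular length at least $2\pi$. Each geodesic segment in it consists of finitely many segments lying in cells \cite[Chapters I.7 and II.5]{BH}.

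\item In a complete CAT(0) space, balls are convex and nonempty convex sets are contractible. A nonempty finite set lies in a unique closed ball of least radius, whose centre is called its \emph{circumcentre}. If $m$ is the midpoint of a segment $[c,p]$, then every point $q$ satisfies
$$|qm|^2\le\tfrac12|qc|^2+\tfrac12|qp|^2-\tfrac14|cp|^2$$
\cite[II.1.4, II.1.9 and II.2.7]{BH}.

\item Any four points of a CAT(0) space satisfy \emph{Ptolemy's inequality}
$$|ac|\,|bd|\le|ab|\,|cd|+|bc|\,|ad|.$$
This follows from the planar case, since there is a planar quadrilateral with the same side lengths and with diagonals at least as long \cite[II.1.11]{BH}; see also \cite{BFW}.

\item A metric space is homotopy equivalent to the nerve of any open cover whose nonempty finite intersections are contractible \cite[Corollary 4G.3]{Hat}.
\end{enumerate}

\section{Stretched $\VH$-complexes are systolic}\label{sec:main}

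Let $X$ be a nonpositively curved $\VH$-complex. We work with one component at a time, so we assume that $X$ is connected.

\begin{constr}\label{constr}
To each vertical edge of $X$ attach a new square along one side. The resulting $\VH$-complex $X^+$ deformation retracts to $X$, and each of its vertical edges lies in a square. It is nonpositively curved, since no cycles have been added to the links.

Let $Y$ be the universal cover of $X^+$, with deck group $G\cong\pi_1(X)$. Make every square of $Y$ a Euclidean rectangle, giving length $1$ to all horizontal edges and length $\sqrt3$ to all vertical ones. The angles are still right angles, so $Y$ is a complete CAT(0) space by (A).

Let $P\subset Y$ consist of the vertices and the centres of the rectangles. Let $R$ be the \emph{Rips complex} whose simplices are the nonempty finite subsets of $P$ of diameter at most $1$. Put
$$X^\triangle=R/G.$$
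An element of $G$ preserving a simplex of $R$ fixes its circumcentre in $Y$, and so is trivial. Hence $R\to X^\triangle$ is a covering of simplicial complexes, and the two have the same vertex links.
\end{constr}

The reason for the stretching is shown in Figure~\ref{lattice}.

\begin{figure}[ht!]
\centering
\begin{tikzpicture}[scale=1.3]
\draw[gray] (0,0.866)--(5,0.866);
\foreach \i in {0,...,4}{
  \draw[gray] (\i,0)--(\i+1,1.732);
  \draw[gray] (\i+1,0)--(\i,1.732);
  \draw[thick] (\i,0) rectangle (\i+1,1.732);
  \fill (\i+0.5,0.866) circle (2pt);}
\foreach \i in {0,...,5}{
  \fill (\i,0) circle (2pt);
  \fill (\i,1.732) circle (2pt);}
\node[below] at (0.5,0) {$1$};
\node[left] at (0,0.866) {$\sqrt3$};
\end{tikzpicture}
\caption{Corners and centres of the $1\times\sqrt3$ grid form the equilateral lattice}
\label{lattice}
\end{figure}

\begin{lem}\label{gap}
\begin{enumerate}[(i)]
\item The distance between distinct points of $P$ is either $1$ or at least $\sqrt3$.
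\item The open balls of radius $\sqrt3/2$ centred at the points of $P$ cover $Y$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $\gamma$ be the geodesic between two distinct points of $P$. The set $\{1\}\cup[\sqrt3,\infty)$ is closed under addition, so after cutting $\gamma$ we may assume that it has no vertex of $Y$ in its interior. A geodesic cannot bend within a cell. Thus if $\gamma$ runs along an edge, it equals that edge and has length $1$ or $\sqrt3$.

Otherwise $\gamma$ crosses a sequence of rectangles, passing from each to the next through an interior point of a common side. Unfold this sequence into the plane. Each rectangle becomes the mirror image of the preceding one, so all of them are tiles of one $1\times\sqrt3$ grid. Being locally shortest, $\gamma$ unfolds to a straight segment. Its ends are corners or centres of tiles, and these form the equilateral lattice of side $1$. The nonzero distances in this lattice are $1,\sqrt3,2,\dots$

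(ii) Every point of $Y$ outside $P$ lies on a horizontal edge or in a rectangle. In the first case it is within $1/2$ of a vertex. In the second, the centre or a corner of the rectangle is at most $1/2$ away horizontally and at most $\sqrt3/4$ away vertically, hence at distance at most $\sqrt7/4<\sqrt3/2$.
\end{proof}

\begin{prop}\label{homotopy}
The complex $R$ is contractible, and $X^\triangle$ is homotopy equivalent to $X$.
\end{prop}

\begin{proof}
We claim that $R$ is the nerve of the cover in Lemma~\ref{gap}(ii). If finitely many of the balls have a common point, then their centres are at mutual distances less than $\sqrt3$, so they span a simplex of $R$ by Lemma~\ref{gap}(i).

Conversely, let $\sigma$ be a simplex of $R$, with circumcentre $c$ and circumradius $r$. Choose $p\in\sigma$ with $|cp|=r$, and let $m$ be the midpoint of $[c,p]$. By the minimality of $r$ and by (B),
$$r^2\le\max_{q\in\sigma}|qm|^2\le\tfrac12r^2+\tfrac12-\tfrac14r^2.$$
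Thus $r^2\le 2/3<3/4$, and $c$ lies in all the balls centred at points of $\sigma$. This proves the claim.

By (B) and (D), $R$ is homotopy equivalent to $Y$, and so is contractible. Now $X^\triangle=R/G$ and $X^+=Y/G$ are both $K(G,1)$ complexes,\footnote{If $Y$ is not locally finite, its metric and CW topologies differ, but they have the same homotopy type \cite{D}.} whence $X^\triangle\simeq X^+\simeq X$.
\end{proof}

\begin{rem}\label{functorial}
A $\VH$-map $f\colon X_1\to X_2$ extends canonically over the new squares, and then lifts to a map $Y_1\to Y_2$. The lift sends $P_1$ to $P_2$. It is an isometry on each cell, so it does not increase distances. It therefore defines an equivariant simplicial map $R_1\to R_2$, which descends to a simplicial map $f^\triangle\colon X_1^\triangle\to X_2^\triangle$ (possibly collapsing simplices, if $f$ folds squares). Two lifts differ by a deck transformation, so $f^\triangle$ depends only on $f$. It follows that $f\mapsto f^\triangle$ respects compositions and identities.

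Suppose that a group acts geometrically on $X$. Then $Y$ is locally finite, and hence so are $R$ and $X^\triangle$. The vertices of $X^\triangle$ are the vertices and centres of $X^+$, so they have finite stabilisers and fall into finitely many orbits. Thus the action on $X^\triangle$ is geometric.
\end{rem}

The remaining assertion of Theorem~\ref{intro} is the central one.

\begin{thm}\label{main}
The complex $X^\triangle$ is locally $6$-large.
\end{thm}

We first record what this gives for groups, in combination with Proposition~\ref{homotopy} and Remark~\ref{functorial}.

\begin{cor}\label{groups}
If $X$ is CAT(0), then $X^\triangle=R$ is systolic, and so is every group acting geometrically on $X$. This applies to the fundamental group of any compact connected nonpositively curved $\VH$-complex, such as a product of two finite connected graphs, acting on the universal cover.
\end{cor}

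\begin{proof}[Proof of Theorem~\ref{main}]
The complex $R$ is flag by definition, so its vertex links are full subcomplexes of $R$. It therefore suffices to show that every embedded cycle of length $4$ or $5$ in $R$ has a diagonal.

Let $\delta$ be the least distance in $Y$ between nonconsecutive vertices of such a cycle. If there is no diagonal, then $\delta\ge\sqrt3$ by Lemma~\ref{gap}(i). Choose four consecutive vertices $a,b,c,d$ with $|ad|\le\delta$: in a $4$-cycle any choice will do, and in a $5$-cycle take $a,d$ to realise $\delta$. By Ptolemy's inequality,
$$\delta^2\le|ac|\,|bd|\le|ab|\,|cd|+|bc|\,|ad|\le1+\delta.$$
Hence $\delta\le(1+\sqrt5)/2<\sqrt3$, a contradiction.
\end{proof}

\section{Comparison with earlier constructions}\label{sec:comparison}

The proof of Theorem~\ref{intro} is complete. We now check that it also covers the particular complex $X^*$ of \cite[Construction 2.1]{EP}.

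For CAT(0) $X$, the complex $X^*$ has a vertex $v^*$, $e^*$ or $s^*$ for each vertex $v$, vertical edge $e$ and square $s$ of $X$. Its remaining simplices are the faces of the following:
\begin{enumerate}[(a)]
\item $u^*v^*$ and $u^*v^*s^*$, where $uv$ is a horizontal edge and $s$ is a square containing it;
\item $v^*e^*s_1^*\dots s_n^*$, where $v$ is an end of a vertical edge $e$ and $s_1,\dots,s_n$ are squares containing $e$.
\end{enumerate}
For general $X$, it is the quotient by $\pi_1(X)$ of the complex associated with the universal cover. We identify $v^*$ with $v$, $s^*$ with the centre of $s$, and $e^*$ with the centre of the new square attached to $e$.

\begin{prop}
The complex $X^*$ is a full subcomplex of $X^\triangle$ and a deformation retract of it. In particular, $X^*$ is locally $6$-large and homotopy equivalent to $X$.
\end{prop}

\begin{proof}
The identification is equivariant, so we may assume that $X$ is CAT(0) and $Y=X^+$. Recall that two cells of a CAT(0) square complex which meet do so in a common face. The unfolding in Lemma~\ref{gap} shows that the edges of $R$ join precisely the following pairs: the ends of a horizontal edge, the centre and a corner of a square, and the centres of two squares with a common vertical side. Let $\sigma$ be a simplex of $R$ of positive dimension.

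Suppose that $\sigma$ contains two vertices $u,v$ of $Y$. It contains no third one, since the links of $Y$ are bipartite, which makes two consecutive horizontal edges a geodesic. Any centre in $\sigma$ belongs to a square containing $uv$, and two such squares have no common vertical side. So $\sigma$ consists of $u$, $v$ and at most one such centre.

Suppose that $\sigma$ contains the centres of two squares $s,s'$, with common vertical side $e$. Any further centre in $\sigma$ belongs to a square sharing a vertical side with $s$. This side is $e$, for otherwise that centre would be at distance $2$ from the centre of $s'$. Any vertex of $Y$ in $\sigma$ lies in $s\cap s'=e$. So $\sigma$ consists of centres of squares containing $e$ and at most one end of $e$.

In the remaining case $\sigma$ consists of the centre and a corner of a square. Conversely, all the sets just described are simplices of $R$. Comparing with (a) and (b), we see that deleting the vertices of $X^+\setminus X$ from $R$ leaves exactly $X^*$. Each deleted vertex lies in just one maximal simplex, a triangle attached to $X^*$ along an edge $v^*e^*$. Thus $R$ collapses to $X^*$. Finally, links in a full subcomplex are full subcomplexes of the ambient links, so Theorem~\ref{main} passes to $X^*$.
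\end{proof}

Our proofs that $R$ is contractible and locally $6$-large apply to any subset $P$ of a complete CAT(0) space which satisfies the two conclusions of Lemma~\ref{gap}.

\begin{ex}
Let $Y$ be a Euclidean building of triangle type $(2,3,6)$, and let $P$ be the set of vertices at which the chambers have angle $\pi/6$. After scaling, $P$ meets each apartment in an equilateral lattice of side $1$. Any two points lie in a common apartment, so both conclusions of Lemma~\ref{gap} hold. Hence groups acting geometrically on $Y$ by type preserving automorphisms are systolic. This recovers the $(2,3,6)$ case of a theorem of Przytycki and Schwer \cite{PS}.
\end{ex}

\begin{rem}
The stretching requires the group to preserve the labels, an assumption also made in \cite[Remark 2.3]{EP}. It cannot be dropped. The square complex $K$ of \cite[Section 3]{EP} is compact, nonpositively curved and doubly covered by a $\VH$-complex, but it is shown there that $\pi_1(K)$ is not systolic.
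\end{rem}

\end{document}
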